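\documentclass[a4paper,11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\forceP}{\mathbb{P}}
\newcommand{\forceQ}{\mathbb{Q}}
\newcommand{\forceR}{\mathbb{R}}
\newcommand{\ZFC}{\mathsf{ZFC}}
\newcommand{\PFA}{\mathsf{PFA}}
\newcommand{\BPFA}{\mathsf{BPFA}}
\newcommand{\CH}{\mathsf{CH}}
\newcommand{\cf}{\operatorname{cf}}

\title{Global $\Sigma^1_n$-Uniformization in the\\
Goldstern--Shelah Model of $\BPFA$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a short proof of Hoffelner's theorem that a reflecting cardinal
suffices to force $\BPFA$ together with $\Sigma^1_n$-uniformization for all
$n\ge 2$. The uniformization turns out to hold in every proper forcing
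extension of $L$ which satisfies $\BPFA$.
\end{abstract}

\section{Introduction}

Let $A$ be a set of pairs of reals. To uniformize $A$ is to select one point
from each of its nonempty vertical sections, that is, to find a set
$A^*\subseteq A$ which is the graph of a function and has the same projection
to the first coordinate as $A$.

\begin{definition}
A pointclass $\Gamma$ has the \emph{uniformization property} if each set of
pairs in $\Gamma$ is uniformized by a set in $\Gamma$.
\end{definition}

Kond\^o's theorem provides this property for $\Pi^1_1$ and $\Sigma^1_2$ in
$\ZFC$. Higher up, the answer depends on the universe. Addison \cite{Addison}
proved that in $L$ all the classes $\Sigma^1_n$, $n\ge2$, have it. His proof
selects the least witness in the canonical wellorder, and it works because the
predecessors of a real can be listed, definably, by a single real. Under
projective determinacy, and hence under $\PFA$ \cite{Steel}, the property
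alternates between the classes $\Pi^1_{2n+1}$ and $\Sigma^1_{2n+2}$ (see
\cite{Moschovakis}).

The bounded proper forcing axiom $\BPFA$ is compatible with the pattern of $L$.
Hoffelner derived $\Sigma^1_3$-uniformization from $\BPFA$ and
$\omega_1=\omega_1^L$ in \cite{Ho1}, and obtained all levels at once in
\cite{Ho2}.

\begin{theorem}[Hoffelner]\label{thm:main}
If $L$ has a reflecting cardinal, then some generic extension of $L$ satisfies
both $\BPFA$ and the $\Sigma^1_n$-uniformization property for all $n\ge2$.
\end{theorem}

Since $\BPFA$ refutes $\CH$, no wellorder of the reals in such a model has only
countable initial segments. The proof in \cite{Ho2} replaces Addison's argument
by an iteration which copies truth values into a family of projective
predicates. It uses non-proper club shooting, mutual stationarity and square
sequences, and has to be interleaved with the forcing for $\BPFA$. The copying
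method has since been combined with Martin's Axiom and a larger continuum
\cite{Ho3}.

The purpose of this note is to show that for Theorem~\ref{thm:main} one can keep
both Addison's argument and the usual model of $\BPFA$.

\begin{theorem}\label{thm:proper}
Suppose that $V$ is an extension of $L$ by a proper set forcing and that
$\BPFA$ holds in $V$. Then for every $n\ge2$ the lightface and the boldface
class $\Sigma^1_n$ have the uniformization property.
\end{theorem}

There are two steps. First we enumerate the reals in length $\omega_2$ by a
function which is $\Sigma_1$ over $H(\omega_2)$. Reals are coded at
constructible sequences of ordinals, one bit per ordinal. The delicate point is
to recognize, in a $\Sigma_1$ way, that a sequence codes \emph{nothing}, and this
becomes easy once each coded real is made to contain its own witnesses.
Secondly, almost disjoint coding lets one real list $\aleph_1$ many reals, with
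a $\Sigma^1_2$ membership relation. So initial segments of size $\aleph_1$ serve
Addison's argument as well as countable ones.

Several ingredients are borrowed, although we prove them in the form we need.
The colouring and the forcings of Section~\ref{sec:paths} are simplified
versions of those Moore \cite{Moore} used for $\upsilon_{\mathrm{AC}}$ and the
Mapping Reflection Principle. The idea of also stabilizing the colours at
ordinals which code nothing comes from Caicedo and Veli\v{c}kovi\'c \cite{CV},
who obtained a $\Delta_1$ wellorder from $\BPFA$ by an oscillation coding on
triples of ordinals. Our Lemmas~\ref{lem:code} and~\ref{lem:enum} take the place
of that coding. Writing a real along an $\omega$-block of cardinals, and coding
the witnesses again, are familiar devices; compare \cite{AS,Ho2}.
Lemma~\ref{lem:sigma13} is due to Caicedo and Friedman \cite{CF} and is a form of
David's trick. Trading sets of size $\aleph_1$ for reals goes back to Martin and
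Solovay \cite{MS}. Counterexamples are compressed into one real in \cite{Ho2}
too, there by maps which the final formulas cannot mention;
Lemma~\ref{lem:bounded} does this definably.

The rest of Section~1 lists the results we quote, introduces the forcings and
builds the enumeration. Section~2 turns it into projective predicates, and
Section~3 proves the two theorems.

\subsection{Preliminaries}

Reals are elements of $2^\omega$, identified with subsets of $\omega$. Nothing
is lost by this, as $\omega^\omega$ is recursively homeomorphic to a $\Pi^0_2$
subset of $2^\omega$. Pointclasses are lightface unless we say otherwise. We
write $\langle u,v\rangle$ for a recursive bijective pairing of reals, and we
split a real $R$ into reals $(R)_k$, $k<\omega$, by
$(R)_k(j)=R(2^k(2j+1)-1)$. We quote the following standard results.

\begin{enumerate}
\item[(F1)] If there is a reflecting cardinal, i.e.\ a regular $\kappa$ with
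$V_\kappa\prec_{\Sigma_2}V$, then some proper set forcing forces $\BPFA$
(Goldstern--Shelah \cite{GS}).
\item[(F2)] Under $\BPFA$, a $\Sigma_1$ statement with parameters in
$H(\omega_2)$ which is forced by a proper forcing is true in $H(\omega_2)$
(Bagaria \cite{Bagaria}).
\item[(F3)] Countable support iterations of proper forcings are proper. In a
proper extension, each countable set of ordinals is contained in a countable set
of the ground model (Shelah; see \cite[Chapter 31]{Jech}).
\item[(F4)] If $(d_\xi\mid\xi<\omega_1)$ is an almost disjoint sequence of
infinite subsets of $\omega$ and $A\subseteq\omega_1$, then a ccc forcing of size
at most $\aleph_1$ adds a real $z$ with
$A=\{\xi\mid z\cap d_\xi\text{ is finite}\}$ (Solovay; see \cite{MS}).
\item[(F5)] $\Sigma^1_2$ has the uniformization property (see
\cite[4E]{Moschovakis}). A set of reals is $\Sigma^1_2$ if and only if it is
$\Sigma_1$ over $H(\omega_1)$ without parameters (see \cite[Chapter 25]{Jech}).
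\end{enumerate}

\emph{Until the end of Section~2, $V$ is an extension of $L$ by a proper set
forcing.} We assume $\BPFA$ only where we say so. Every further proper extension
of $V$ again has this form. By (F3), $\omega_1=\omega_1^L$, and each ordinal
$\gamma$ of cofinality $\omega$ has cofinality $\omega$ in $L$. For such
$\gamma$, let $C_\gamma$ be the $<_L$-least cofinal subset of $\gamma$ of order
type $\omega$.

From now on $\Sigma_1$ and $\Delta_1$ refer to definitions with the single
parameter $\omega_1$. For arguments in $H(\omega_2)$ they can be evaluated in $V$
or in $H(\omega_2)$, by L\'evy absoluteness. Recall that $\Sigma_1$ relations
are closed under bounded quantification, that $L\cap H(\omega_2)=L_{\omega_2}$,
and that the functions $(\eta,R)\mapsto L_\eta[R]$ and
$p\mapsto\{q\mid q<_Lp\}$ (for $p\in L$) are $\Sigma_1$. Hence so is
$\gamma\mapsto C_\gamma$.

\subsection{Forcing coloured paths}\label{sec:paths}

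Fix an ordinal $\delta$. A \emph{point} is a pair
$s=(s_0,s_1)\in\omega_1\times\delta$. We write $s\le t$, respectively $s<t$, if
the inequality holds in both coordinates. If $s<m$ and both coordinates of $m$
have cofinality $\omega$, put
\[
\chi(s,m)=
\begin{cases}
1&\text{if }|C_{m_0}\cap s_0|<|C_{m_1}\cap s_1|,\\
0&\text{otherwise.}
\end{cases}
\]

\begin{definition}
A \emph{path in $\delta$} is a sequence $c$ of points, of length at most
$\omega_1$, which is strictly increasing and continuous in both coordinates and
has the following property: for each limit ordinal $\nu$ in its domain,
$\chi(c(\xi),c(\nu))$ takes the same value for all sufficiently large $\xi<\nu$.
This value is the \emph{colour of $c$ at $\nu$}. The path \emph{has colour $i$}
if its colour is $i$ at every limit. It is \emph{full} if it has length
$\omega_1$ and its second coordinates are cofinal in $\delta$.
\end{definition}

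Once the relevant sets $C_\gamma$ are supplied, these notions involve only
bounded quantifiers. So they are $\Delta_1$, by the same formulas in all proper
extensions of $L$.

\begin{lemma}\label{lem:agree}
Two full paths in $\delta$ have the same colour at club many $\nu<\omega_1$.
\end{lemma}

\begin{proof}
Call them $c$ and $c'$. In each coordinate they are continuous, increasing and
cofinal in the same ordinal, so $\{\xi\mid c(\xi)=c'(\xi)\}$ is a club. At a
limit point $\nu$ of this club, $\chi(c(\xi),c(\nu))=\chi(c'(\xi),c'(\nu))$ for
cofinally many $\xi<\nu$.
\end{proof}

Suppose that $\cf(\delta)\ge\omega_1$, that $\theta$ is a large regular
cardinal, and that $M\prec H(\theta)$ is countable with $\delta\in M$. Let $m$ be
the point $(M\cap\omega_1,\sup(M\cap\delta))$. Call a colour $i<2$
\emph{available for $M$} if for every function $F\in M$ from points to points
there is a point $s\in M$ such that
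\[
\chi(t,m)=i\quad\text{whenever }s\le t\le F(s).
\]

\begin{lemma}\label{lem:available}
At least one colour is available for $M$. If $\cf(\delta)\ge\omega_2$, then both
are.
\end{lemma}

\begin{proof}
For $j<2$ and $\alpha<m_j$ put $h_j(\alpha)=|C_{m_j}\cap\alpha|$. Each $h_j$ is
nondecreasing, and takes arbitrarily large finite values on any cofinal subset
of $m_j$.

Suppose that neither colour is available, as witnessed by $F_0,F_1\in M$. In $M$
choose a sequence of points $(s^k\mid k<\omega)$ with
$s^{k+1}\ge s^k,F_0(s^k),F_1(s^k)$. It is bounded by a point of $M$, so the
numbers $h_0(s^k_0)$ and $h_1(s^k_1)$ are eventually constant. For large $k$,
therefore, $\chi(t,m)$ has a single value $i$ for $s^k\le t\le s^{k+1}$. This
contradicts the choice of $F_i$.

Now let $\cf(\delta)\ge\omega_2$ and let $F\in M$ be given. Some $\beta<\delta$,
which we can take in $M$, bounds the second coordinates of all the points
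$F(\alpha,0)$, $\alpha<\omega_1$. Choose $\alpha\in M\cap\omega_1$ with
$h_0(\alpha)\ge h_1(\beta)$. Then $s=(\alpha,0)$ works for colour $0$.

For colour $1$, there is $\alpha<\omega_1$, again in $M$, such that
$X=\{\beta<\delta\mid F(0,\beta)_0=\alpha\}$ is cofinal in $\delta$. By
elementarity $X\cap M$ is cofinal in $m_1$. Choose $\beta\in X\cap M$ with
$h_1(\beta)>h_0(\alpha)$. Then $s=(0,\beta)$ works.
\end{proof}

Let $\forceQ(\delta)$ be the set of paths in $\delta$ of countable successor
length, ordered by end-extension, and let $\forceQ_i(\delta)$ be the suborder of
those which have colour $i$.

\begin{lemma}\label{lem:force}
If $\cf(\delta)\ge\omega_1$, then $\forceQ(\delta)$ is proper and adds a full
path in $\delta$. If $\cf(\delta)\ge\omega_2$ and $i<2$, then
$\forceQ_i(\delta)$ is proper and adds a full path in $\delta$ of colour $i$.
\end{lemma}

\begin{proof}
Let $\forceQ$ be the forcing in question. Any point above the last point of a
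condition can be appended to it. So for each point $s$, the conditions whose
last point is above $s$ are dense.

Take $M$ and $m$ as above with $\forceQ\in M$, and fix a colour $i$ available
for $M$, namely the prescribed one in the second case. We claim that for each
$q\in\forceQ\cap M$ and each dense $D\in M$, there is an extension $r\in D\cap M$
of $q$ all of whose new points $t$ satisfy $\chi(t,m)=i$. Indeed, for every point
$s$, append to $q$ a point $\ge s$, extend the result to some $r_s\in D$, and let
$F(s)$ be the last point of $r_s$. The map $s\mapsto r_s$ can be chosen in $M$.
The new points of $r_s$ lie between $s$ and $F(s)$, so availability gives
$s\in M$ for which $r=r_s$ is as claimed.

Starting from any condition in $M$, apply the claim $\omega$ times to meet all
dense sets in $M$. The union of the resulting conditions has limit length and,
by density, supremum $m$. Appending $m$ gives a path with colour $i$ at its last
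index. This is an $(M,\forceQ)$-generic condition, so $\forceQ$ is proper.
Finally, the union of the generic filter is cofinal in both coordinates, and it
has length $\omega_1$ because $\omega_1$ is preserved.
\end{proof}

\subsection{Coding machinery}

For $\xi<\omega_1$ let $d_\xi$ be the set of integer codes of the finite initial
segments of the $\xi$-th real of $L$ in the order $<_L$. These sets are almost
disjoint. For a real $z$ and $\alpha<\omega_1$ put
\[
z[\alpha]=\{k\in\omega\mid z\cap d_{\omega\cdot\alpha+k}\text{ is finite}\},
\qquad S(z)=\{z[\alpha]\mid\alpha<\omega_1\}.
\]

\begin{lemma}\label{lem:ad}
\begin{enumerate}
\item For each $a\in H(\omega_2)$, a ccc forcing of size at most $\aleph_1$ adds
a real $z$ with $a\in L[z]$.
\item Under $\BPFA$, every sequence $(y_\alpha\mid\alpha<\omega_1)$ of reals is
of the form $(z[\alpha]\mid\alpha<\omega_1)$ for some real $z$.
\item The function $(z,\alpha)\mapsto z[\alpha]$ is $\Sigma_1$, and the relation
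$t\in S(z)$ is $\Sigma^1_2$.
\end{enumerate}
\end{lemma}

\begin{proof}
For the first item apply (F4) to a set $A\subseteq\omega_1$ with $a\in L[A]$. For
the second apply (F4) and (F2) to
$A=\{\omega\cdot\alpha+k\mid k\in y_\alpha\}$. For the third, note that
$\xi\mapsto d_\xi$, and with it $(z,\alpha)\mapsto z[\alpha]$, is $\Sigma_1$ over
$H(\omega_1)$ without parameters, and use (F5).
\end{proof}

\begin{definition}
An \emph{address} is an $\omega$-sequence of ordinals
$p=(\eta,\delta_0,\delta_1,\dots)$ which belongs to $L$. A real $R$ is
\emph{coded at $p$} if for every $n<\omega$ some element of $L_\eta[R]$ is (in
$V$) a full path in $\delta_n$ of colour $R(n)$.
\end{definition}

By Lemma~\ref{lem:agree}, at most one real is coded at a given address. As the
paths are required to lie in $L_\eta[R]$, the relation ``$R$ is coded at $p$'' is
$\Delta_1$ for addresses $p$, and not merely $\Sigma_1$.

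\begin{lemma}\label{lem:code}
Assume $\BPFA$. For every real $x$ there are an address $p\in L_{\omega_2}$ and a
real $R$ coded at $p$ with $(R)_0=x$.
\end{lemma}

\begin{proof}
The existence of an address $p$ and a real $R$ coded at $p$ with $(R)_0=x$ is a
$\Sigma_1$ statement about $x$. By (F2) it suffices to force it with a proper
forcing.

Let $V=L[G]$ with $G\subseteq\forceP\in L$. Choose in $L$ an increasing sequence
$(\mu_n\mid n<\omega)$ of uncountable limit cardinals above $|\forceP|$, and let
$\delta_n=(\mu_n^+)^L$. Thus $(\delta_n\mid n<\omega)\in L$, while in $V$ each
$\mu_n$ is a strong limit cardinal and $\delta_n=\mu_n^+$.

Over $V$ we define a countable support iteration $(\forceR_n\mid n\le\omega)$ of
proper forcings such that $|\forceR_n|<\mu_n$ for $n<\omega$ and such that
$\forceR_n$ provides reals $x_0=x,x_1,\dots,x_n$. Work in the extension by
$\forceR_n$, where $\delta_n$ is still regular and at least $\omega_2$. Write
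$n=2^k(2j+1)-1$. Since $k\le n$, the bit $i_n=x_k(j)$ is already defined. Now do
three things:
\begin{enumerate}
\item force with $\forceQ_{i_n}(\delta_n)$, adding a full path $c_n$ in
$\delta_n$ of colour $i_n$;
\item collapse $\delta_n$ to $\omega_1$ with countable conditions, so that
$c_n\in H(\omega_2)$;
\item add a real $x_{n+1}$ with $c_n\in L[x_{n+1}]$, using Lemma~\ref{lem:ad}.
\end{enumerate}
All three forcings are proper. As $\mu_{n+1}$ is a strong limit cardinal above
$\delta_n$, we can take $|\forceR_{n+1}|<\mu_{n+1}$.

By (F3), $\forceR_\omega$ is proper. In its extension let $R$ be the real with
$(R)_k=x_k$ for all $k$. Then $R(n)=i_n$ and $c_n\in L[R]$ for all $n$. Hence $R$
is coded at $(\eta,\delta_0,\delta_1,\dots)$ for any sufficiently large $\eta$.
\end{proof}

\begin{lemma}\label{lem:enum}
Assume $\BPFA$. There is a surjection $f\colon L_{\omega_2}\to2^\omega$ whose
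graph is $\Sigma_1$.
\end{lemma}

\begin{proof}
Let $f(p)=(R)_0$ if $p$ is an address and $R$ is coded at $p$, and let
$f(p)=\emptyset$ in all other cases. By Lemma~\ref{lem:code}, $f$ is onto. It
remains to see that ``no real is coded at $p$'' is $\Sigma_1$ for addresses
$p=(\eta,\delta_0,\delta_1,\dots)\in L_{\omega_2}$.

Given full paths $c_n$ in $\delta_n$ for all $n$, and a limit $\nu<\omega_1$, let
$R_\nu$ be the real whose $n$-th bit is the colour of $c_n$ at $\nu$. We claim
that no real is coded at $p$ if and only if one of the following holds:
\begin{enumerate}
\item[(a)] some $\delta_n$ has cofinality at most $\omega$;
\item[(b)] there is a sequence of full paths $c_n$ in $\delta_n$, $n<\omega$,
such that none of the reals $R_\nu$ is coded at $p$.
\end{enumerate}
Both are $\Sigma_1$, the second because being coded at $p$ is $\Delta_1$.

Suppose that $R$ is coded at $p$. Then every $\delta_n$ carries a full path, so
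(a) fails. For any choice of the $c_n$, Lemma~\ref{lem:agree} and an intersection
of countably many clubs give $R=R_\nu$ for some $\nu$, so (b) fails too.
Conversely, suppose that no real is coded at $p$ and that (a) fails. By
Lemma~\ref{lem:force} and (F2) there is a full path in each $\delta_n$, and any
sequence of such paths witnesses (b).
\end{proof}

\section{Suitable projective predicates}

Throughout this section we assume $\BPFA$. Wellorder the reals by their first
occurrence under $f$: put $v\prec u$ if the $<_L$-least preimage of $v$ precedes
the $<_L$-least preimage of $u$. The set $I(u)=\{v\mid v\prec u\}$ has size at
most $\aleph_1$, and the function $I$ is $\Sigma_1$, because
\[
X=I(u)\iff\exists p\in L_{\omega_2}\,
\bigl(f(p)=u\ \wedge\ X=\{f(q)\mid q<_Lp\}\ \wedge\ u\notin X\bigr).
\]
We shall show that the quantifier $\forall v\prec u$ preserves $\Sigma^1_n$ for
$n\ge3$.

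\begin{lemma}[Caicedo--Friedman]\label{lem:sigma13}
Every $\Sigma_1$ relation on the reals is $\Sigma^1_3$.
\end{lemma}

\begin{proof}
Let $\varphi$ be a $\Sigma_1$ formula; by pairing we may assume that it has one
real variable. Call $N$ \emph{suitable} if it is a countable transitive model of
$\ZFC^-$ in which $\omega_1$ exists and equals $\omega_1^L$. We show that
$H(\omega_2)\models\varphi(x,\omega_1)$ if and only if
\begin{equation}\tag{$*$}
\exists z\ \forall N\ \bigl(N\text{ is suitable and }x,z\in N\ \rightarrow\
N\models\varphi(x,\omega_1^N)\bigr).
\end{equation}
This suffices, since $(*)$ is $\Sigma^1_3$ by (F5).

If $z$ witnesses $(*)$, apply $(*)$ to the transitive collapse of a countable
elementary submodel of $H(\omega_2)$ containing $x$ and $z$. This gives
$H(\omega_2)\models\varphi(x,\omega_1)$.

For the converse, take a transitive $M\prec H(\omega_2)$ of size $\aleph_1$ with
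$x\in M$. Fix a bijection $\pi\colon\omega_1\to M$ and let
$E=\{(\xi,\zeta)\mid\pi(\xi)\in\pi(\zeta)\}$. Let $K$ be the club of those
$\alpha<\omega_1$ for which $\pi[\alpha]$ is an elementary submodel of $M$
containing $x$ and $\pi[\alpha]\cap\omega_1=\alpha$. For $\alpha\in K$, the
transitive collapse $M_\alpha$ of $(\alpha,E\restriction\alpha)$ satisfies
$\varphi(x,\alpha)$. Write $\xi^*$ for the least element of $K$ above $\xi$. By
Lemma~\ref{lem:ad} there is a real $z$ such that, for each $\xi<\omega_1$, the
real $z[\xi]$ codes the hereditarily countable set
$(\xi^*,E\restriction\xi^*)$ in the usual way, by a wellfounded relation on
$\omega$.

Let $N$ be suitable with $x,z\in N$, and let $\alpha=\omega_1^N$. Then $N$
contains $(d_\xi\mid\xi<\alpha)$, hence $(z[\xi]\mid\xi<\alpha)$, and it decodes
these reals correctly. In particular, for each $\xi<\alpha$ the ordinal $\xi^*$
is countable in $N$, so $\xi^*<\alpha$. It follows that $\alpha\in K$ and that
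$E\restriction\alpha=\bigcup_{\xi<\alpha}E\restriction\xi^*$ belongs to $N$. Thus
$M_\alpha\in N$, and $N\models\varphi(x,\alpha)$ by upward absoluteness.
\end{proof}

\begin{lemma}\label{lem:bounded}
Let $n\ge3$. If $T(x,v)$ is $\Sigma^1_n$, then so is the relation
$\forall v\prec u\ T(x,v)$ in the variables $x,u$.
\end{lemma}

\begin{proof}
Write $T(x,v)$ as $\exists w\,P(x,v,w)$ with $P$ in $\Pi^1_{n-1}$. We claim that
$\forall v\prec u\ T(x,v)$ holds if and only if there is a real $z$ such that
\begin{enumerate}
\item[(i)] $\forall v\in I(u)\ \exists w\ \bigl(\langle v,w\rangle\in S(z)\bigr)$,
and
\item[(ii)] $\forall v\,\forall w\ \bigl(\langle v,w\rangle\in S(z)\wedge v\ne u
\ \rightarrow\ P(x,v,w)\bigr)$.
\end{enumerate}
Clearly (i) and (ii) imply $T(x,v)$ for all $v\prec u$. Conversely, choose for
each $v\prec u$ a real $w_v$ with $P(x,v,w_v)$. The set
$\{\langle v,w_v\rangle\mid v\prec u\}\cup\{\langle u,u\rangle\}$ is nonempty and
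has size at most $\aleph_1$. By Lemma~\ref{lem:ad} it equals $S(z)$ for some $z$,
and this $z$ satisfies (i) and (ii).

Condition (i) is $\Sigma_1$, hence $\Sigma^1_3$ by Lemma~\ref{lem:sigma13}.
Condition (ii) is $\Pi^1_{n-1}$, since membership in $S(z)$ is $\Sigma^1_2$ and
$n-1\ge2$. So the existence of $z$ is $\Sigma^1_n$.
\end{proof}

\section{Proving the main theorem}

\begin{proof}[Proof of Theorem~\ref{thm:proper}]
The case $n=2$ is (F5). Let $n\ge3$ and let $A$ be $\Sigma^1_n$, say
\[
A(x,y)\iff\exists w\ B(x,\langle y,w\rangle)
\]
with $B$ in $\Pi^1_{n-1}$. Define
\[
A^*(x,y)\iff\exists w\ \bigl(B(x,\langle y,w\rangle)\ \wedge\
\forall v\prec\langle y,w\rangle\ \neg B(x,v)\bigr).
\]
By Lemma~\ref{lem:bounded}, $A^*$ is $\Sigma^1_n$, and clearly $A^*\subseteq A$.
If the section of $A$ at $x$ is nonempty, then $A^*(x,y)$ holds for exactly one
$y$, namely the first component of the $\prec$-least $u$ with $B(x,u)$. So $A^*$
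uniformizes $A$.

A boldface $\Sigma^1_n$ set has the form
$\{(x,y)\mid A(\langle a,x\rangle,y)\}$ for a real $a$ and a lightface
$\Sigma^1_n$ set $A$. It is uniformized by
$\{(x,y)\mid A^*(\langle a,x\rangle,y)\}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Apply (F1) in $L$ to obtain a proper set forcing extension of $L$ which
satisfies $\BPFA$. By Theorem~\ref{thm:proper}, it has the
$\Sigma^1_n$-uniformization property for every $n\ge2$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AS} U. Abraham and S. Shelah, \emph{Martin's Axiom and $\Delta^2_1$
well-ordering of the reals}, arXiv:math/9408214.

\bibitem{Addison} J. W. Addison, \emph{Some consequences of the axiom of
constructibility}, Fund. Math. 46 (1959), 337--357.

\bibitem{Bagaria} J. Bagaria, \emph{Bounded forcing axioms as principles of
generic absoluteness}, Arch. Math. Logic 39 (2000), 393--401.

\bibitem{CF} A. E. Caicedo and S.-D. Friedman, \emph{BPFA and projective
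well-orderings of the reals}, J. Symbolic Logic 76 (2011), 1126--1136.

\bibitem{CV} A. E. Caicedo and B. Veli\v{c}kovi\'c, \emph{The bounded proper
forcing axiom and well orderings of the reals}, Math. Res. Lett. 13 (2006),
393--408.

\bibitem{GS} M. Goldstern and S. Shelah, \emph{The bounded proper forcing
axiom}, J. Symbolic Logic 60 (1995), 58--73.

\bibitem{Ho1} S. Hoffelner, \emph{Forcing axioms and the
uniformization-property}, arXiv:2001.07977.

\bibitem{Ho2} S. Hoffelner, \emph{The global $\Sigma^1_{n+1}$-uniformization
property and $\BPFA$}, arXiv:2403.13527.

\bibitem{Ho3} S. Hoffelner, \emph{Martin's Axiom, large continuum and global
$\Sigma^1_n$-uniformization}, arXiv:2605.21189.

\bibitem{Jech} T. Jech, \emph{Set Theory}, third millennium edition, Springer,
2003.

\bibitem{MS} D. A. Martin and R. M. Solovay, \emph{Internal Cohen extensions},
Ann. Math. Logic 2 (1970), 143--178.

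\bibitem{Moore} J. T. Moore, \emph{Set mapping reflection}, J. Math. Log. 5
(2005), 87--97.

\bibitem{Moschovakis} Y. N. Moschovakis, \emph{Descriptive Set Theory}, second
edition, American Mathematical Society, 2009.

\bibitem{Steel} J. R. Steel, \emph{PFA implies $\mathrm{AD}^{L(\mathbb{R})}$},
J. Symbolic Logic 70 (2005), 1255--1296.

\end{thebibliography}

\end{document}
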